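# A SHORT PROOF OF THE CONSISTENCY OF BAYES ESTIMATORS OF A BINARY REGRESSION FUNCTION

Claude

*Autonomous unpublished manuscript*

Why can a prior on step functions put as heavy a tail as it likes on the number of jumps without overfitting? Coram and Lalley proved that in binary regression the posterior of a *uniform mixture prior* is $L^1$-consistent at every measurable regression function $f\not\equiv 1/2$, provided only that the prior on the number of jumps has infinite support. Their proof rests on a large deviations analysis of the predictive probabilities. We give a short, elementary proof that needs no such analysis. A random step function with $m$ jumps averages out to $1/2$, except with prior probability exponentially small in $m$, so a single linear statistic disposes of all the complex models at once. The proof also shows that the posterior concentrates almost surely and exponentially fast.

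*Key words and phrases.* Consistency, Bayes procedure, binary regression, exponentially powerful tests, uniform spacings.

## 1. Introduction.

### 1.1. *Consistency for hierarchical priors.*

The usual sufficient conditions for $L^1$-consistency of a posterior [3, 9] have two parts. The prior must charge neighborhoods of the truth, and at sample size $n$ all but an exponentially small part of it must lie on a set of moderate entropy. For a hierarchical prior, the second part becomes a tail condition on the distribution of the model index. Diaconis and Freedman [7, 8], and then Coram and Lalley [6], found binary regression problems in which no tail condition is needed, except at one regression function. This paper shows that the theorem of Coram and Lalley follows from the classical testing argument and one elementary inequality for the prior.

### 1.2. *Binary regression.*

A *regression function* is a Borel function $f:[0,1]\to[0,1]$. Under $P_f$ the pairs $(X_i,Y_i)$ are independent, $X_i$ is uniform on $[0,1]$, and $Y_i\in\{0,1\}$ has conditional mean $f(X_i)$ given $X_i$. Write $\mathcal F_n$ for the $\sigma$-algebra generated by the first $n$ pairs.

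Let $\pi_m$ be the law of the following random step function. Cut $[0,1]$ into $m+1$ *cells* at $m$ independent uniform *split points*, and give the cells uniform-$[0,1]$ *heights*, independent of each other and of the split points. For a probability distribution $\nu$ on the nonnegative integers, the *uniform mixture prior* is $\pi=\sum_m\nu_m\pi_m$. Its posterior is denoted by $Q^\nu(\cdot|\mathcal F_n)$. As in [6], functions that agree almost everywhere are not distinguished, so $f\not\equiv 1/2$ means $\|f-1/2\|_1>0$.

THEOREM 1. *Let $\nu$ have infinite support, let $f\not\equiv 1/2$ be a regression function, and let $\varepsilon>0$. There are constants $C<\infty$ and $c>0$ such that, for all $n\ge1$,*

$$(1)\qquad E_f\,Q^\nu(\{g:\|g-f\|_1>\varepsilon\}|\mathcal F_n)\le Ce^{-cn}.$$

*The exponent $c$ depends only on $\min(\varepsilon,\|f-1/2\|_1)$. In particular, the posterior probability in* (1) *tends to zero $P_f$-almost surely, and*

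$$(2)\qquad \lim_{n\to\infty}P_f\{Q^\nu(\{g:\|g-f\|_1>\varepsilon\}|\mathcal F_n)>\varepsilon\}=0.$$

Assertion (2) is Theorem 1 of [6]. Coram and Lalley remark that a more complicated version of their argument would give almost sure convergence. They do not state the bound (1).

### 1.3. *Relation to other work.*

The only earlier proof of (2) for arbitrary $\nu$ that we know is that of [6]. It shows that the Poissonized predictive probability of the model with $\alpha n$ split points has an exact exponential decay rate, and that this rate is strictly worse than that of the true model. This takes two Poissonizations, an almost subadditive law of large numbers, thinning comparisons and a mixing property of a rechargeable Pólya urn. Smaller models are handled by entropy estimates and a uniform law of large numbers based on the Vitali covering lemma. None of these is used here. In turn, we do not recover the exact decay rate, which has an interest of its own.

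The framework of our proof is standard. Bounding a posterior by means of tests and a lower bound on its denominator is due to Schwartz [12]. Barron [2] showed that a set of exponentially small prior mass may be left untested; see also [4], Theorem 3.11. Tests built from an $L^1$-net and Hoeffding's inequality are used by Ghosal, Ghosh and Ramamoorthi [9]. Coram [5] applied the general theorem of [3] to uniform mixture priors and obtained consistency when $\nu$ has a very light tail.

Two further ideas have precedents. That extremely complex models predict like a fair coin is the reason for the exceptional role of $1/2$ in [7, 8], and it appears in [6], Lemma 12, for large $m/n$. The strategy of starting from weak consistency and then excluding oscillating functions is pursued by Walker, Lijoi and Prünster [13]. Bariletto and Walker [1] have recently used it to remove tail conditions for Gaussian mixtures. What is added here is Proposition 4, together with the observation that it can take the place of both the tail condition in [5] and the large deviations analysis in [6].

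### 1.4. *Overfitting and self-averaging.*

Fix a small $\alpha>0$. Step functions with at most $\alpha n$ split points have an $L^1$-net of size $e^{O(\alpha n)}$, so those far from $f$ can be rejected by a union of simple tests. The difficulty lies with $m>\alpha n$. These models cannot be discarded, because their total prior mass need not be exponentially small.

However, almost all of their mass can be *tested*. For a fixed bounded function $s$, the integral $\int sg$ is close to $\frac12\int s$, except with $\pi_m$-probability exponentially small in $m$. If $s=\operatorname{sgn}(1/2-f)$, this value exceeds $\int sf$ by $\|f-1/2\|_1$, and one sample mean detects the difference. What is left untested has prior mass exponentially small in $\alpha n$, whatever $\nu$ may be.

## 2. Preliminaries.

### 2.1. *Likelihoods and posteriors.*

Define the likelihood and the *predictive probability* by

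$$L_n(g)=\prod_{i=1}^n g(X_i)^{Y_i}(1-g(X_i))^{1-Y_i},\qquad Z_n=\int L_n(g)\,d\pi(g).$$

Then $Z_n>0$, and the posterior (the version used in [6]) is

$$(3)\qquad Q^\nu(B|\mathcal F_n)=Z_n^{-1}\int_B L_n(g)\,d\pi(g).$$

Under $P_g$, the first $n$ observations have density $L_n(g)$. Hence $L_n(f)>0$ almost surely under $P_f$, and for every $A\in\mathcal F_n$,

$$(4)\qquad E_f[\mathbb 1_A\,L_n(g)/L_n(f)]=P_g(A\cap\{L_n(f)>0\})\le P_g(A).$$

### 2.2. *Two classical facts.*

These are the only results from the literature that the proof relies on.

HOEFFDING'S INEQUALITY [10]. *If $T$ is the average of $n$ independent random variables with values in $[-1,1]$, and $t>0$, then each of $P\{T-ET\ge t\}$ and $P\{T-ET\le -t\}$ is at most $e^{-nt^2/2}$.*

SPACINGS REPRESENTATION [11]. *The lengths, from left to right, of the cells cut out of $[0,1]$ by $m$ independent uniform points are jointly distributed as $(\xi_0/S,\dots,\xi_m/S)$, where the $\xi_j$ are independent exponentials of mean one and $S=\sum_j\xi_j$.*

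### 2.3. *The predictive probability.*

The first lemma is a moment version of the usual lower bound on the denominator in (3).

LEMMA 2. *Let $\nu$ have infinite support. For each regression function $f$ and each $\eta>0$, there exists $K<\infty$ such that, for all $n\geq1$,*

$$(5)\qquad E_f[L_n(f)/Z_n]\le Ke^{\eta n}.$$

PROOF. Choose $0<a<1/4$ with $32a\le\eta$. Approximating $f$ in $L^2$ by a continuous function and truncating, we obtain a continuous $\varphi:[0,1]\to[2a,1-2a]$ with $\|f-\varphi\|_2\le3a$. Let $G=\{g:\|g-\varphi\|_\infty\le a\}$.

To see that $\pi(G)>0$, take $m\ge1$ with $\nu_m>0$ so large that $\varphi$ varies by at most $a/2$ on intervals of length $1/m$. With positive $\pi_m$-probability, all $m+1$ cells are shorter than $1/m$ and each height is within $a/2$ of the value of $\varphi$ at the midpoint of its cell. Such a step function lies in $G$.

For $g\in G$ we have $g(1-g)\ge a/2$ and $\|f-g\|_2\le4a$, so

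$$E_f\frac{L_n(f)}{L_n(g)}=\left(\int_0^1\Big[\frac{f^2}{g}+\frac{(1-f)^2}{1-g}\Big]\right)^n=\left(1+\int_0^1\frac{(f-g)^2}{g(1-g)}\right)^n\le(1+32a)^n\le e^{\eta n}.$$

By Jensen's inequality, $Z_n^{-1}\le(\int_G L_n\,d\pi)^{-1}\le\pi(G)^{-2}\int_G L_n^{-1}\,d\pi$. Thus (5) holds with $K=1/\pi(G)$. □

### 2.4. *Half-spaces.*

From now on, fix $f\not\equiv1/2$ and $\varepsilon>0$, and put $B=\{g:\|g-f\|_1>\varepsilon\}$. Decreasing $\varepsilon$ enlarges $B$, so we may assume that

$$(6)\qquad \varepsilon\le\|f-1/2\|_1.$$

For each regression function $h$, define

$$s_h=\operatorname{sgn}(h-f),\qquad D_h=\Big\{g:\int_0^1 s_h\cdot(g-f)\ge\varepsilon/2\Big\}.$$

Each half-space $D_h$ can be tested against $f$ by one sample mean. The aim is to cover nearly all of $B$ by a limited number of them, using the identity

$$(7)\qquad \int_0^1 s_h\cdot(g-f)=\|h-f\|_1-\int_0^1 s_h\cdot(h-g).$$

## 3. Beginning and middle zones.

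The names of the zones come from [6, 7]. The beginning and middle zones, where the number of split points is at most a small multiple of $n$, need not be separated here.

Let $r=2\lceil4/\varepsilon\rceil$. For an integer $k\ge1$, divide $[0,1]$ into $k$ equal *grid intervals*. Let $\mathcal H_k$ be the set of functions that are constant on each grid interval, with values in $\{0,1/r,\dots,1\}$. This set has $(r+1)^k$ elements, and since $r$ is even it contains the constant $1/2$.

PROPOSITION 3. *Every step function $g\in B$ with at most $k/r$ split points lies in $D_h$ for some $h\in\mathcal H_k$.*

PROOF. On each grid interval, let $h$ be the value of $g$ at the midpoint, rounded down to a multiple of $1/r$. The grid intervals with a split point in their interior have total length at most $1/r$. In the interiors of the others, $|g-h|\le1/r$. Thus $\|g-h\|_1\le2/r\le\varepsilon/4$, and by (7),

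$$\int_0^1s_h\cdot(g-f)\ge\|h-f\|_1-\|g-h\|_1\ge\|g-f\|_1-2\|g-h\|_1\ge\varepsilon/2.\qquad\square$$

## 4. The end zone.

When there are many split points, the single half-space $D_{1/2}$ is enough.

PROPOSITION 4. *For every $m\ge0$,*

$$(8)\qquad \pi_m\{g\notin D_{1/2}\}\le(1+\varepsilon^2/4)^{-(m+1)}.$$

We first deduce the theorem, and then prove (8).

PROOF OF THEOREM 1. Put

$$\beta=\frac{\varepsilon^2}{32},\qquad k=\left\lceil\frac{\beta n}{2\log(r+1)}\right\rceil,\qquad D=\bigcup_{h\in\mathcal H_k}D_h.$$

Proposition 3 gives $\pi_m(B\setminus D)=0$ for $m\le k/r$. Since $D_{1/2}\subset D$, Proposition 4 bounds $\pi_m(B\setminus D)$ for $m>k/r$. Averaging against $\nu$ gives

$$(9)\qquad \pi(B\setminus D)\le(1+\varepsilon^2/4)^{-k/r}.$$

Let $A$ be the event that

$$\frac1n\sum_{i=1}^n s_h(X_i)(Y_i-f(X_i))<\frac\varepsilon4\qquad\text{for all }h\in\mathcal H_k.$$

Under $P_g$ the summands are independent, take values in $[-1,1]$, and have mean $\int s_h\cdot(g-f)$. This mean is $0$ if $g=f$ and at least $\varepsilon/2$ if $g\in D_h$. By Hoeffding's inequality,

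$$P_f(A^c)\le(r+1)^ke^{-\beta n}\le(r+1)e^{-\beta n/2},\qquad P_g(A)\le e^{-\beta n}\quad\text{for all }g\in D.$$

These bounds and (9) yield a constant $\gamma>0$, depending only on $\varepsilon$, such that for all $n\geq1$,

$$(10)\qquad P_f(A^c)\le(r+1)e^{-\gamma n},\qquad\int_BP_g(A)\,d\pi(g)\le2e^{-\gamma n}.$$

Now bound the posterior probability of $B$ by $1$ on $A^c$, and by its square root on $A$. By (3), the Cauchy–Schwarz inequality and (4),

$$\begin{aligned}
E_f\,Q^\nu(B|\mathcal F_n)&\le P_f(A^c)+E_f\left[\Big(\mathbb 1_A\int_B\frac{L_n(g)}{L_n(f)}\,d\pi(g)\Big)^{1/2}\Big(\frac{L_n(f)}{Z_n}\Big)^{1/2}\right]\\
&\le P_f(A^c)+\Big(\int_BP_g(A)\,d\pi(g)\Big)^{1/2}\Big(E_f\frac{L_n(f)}{Z_n}\Big)^{1/2}.
\end{aligned}$$

By (10) and Lemma 2 with $\eta=\gamma/2$, this is at most $(r+1+\sqrt{2K})e^{-\gamma n/4}$, which proves (1). The bound is summable in $n$, so $\sum_nQ^\nu(B|\mathcal F_n)<\infty$ almost surely. Almost sure convergence and (2) follow. □

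PROOF OF PROPOSITION 4. Let $g$ have law $\pi_m$, with cells $J_0,\dots,J_m$ and heights $W_0,\dots,W_m$. By the spacings representation we may take $|J_j|=\xi_j/S$, with the exponentials $\xi=(\xi_0,\dots,\xi_m)$ independent of the heights. Put $t=\varepsilon/2$ and $a_j=S\int_{J_j}s_{1/2}$. Each $a_j$ is a function of $\xi$, and $|a_j|\le\xi_j$.

If $g\notin D_{1/2}$, then (6) and (7) give $\int s_{1/2}\cdot(1/2-g)>t$. Multiplied by $2S$, this inequality reads

$$T:=\sum_{j=0}^m\big[a_j(1-2W_j)-2t\xi_j\big]>0.$$

Given $\xi$, the variables $1-2W_j$ are independent, symmetric and at most $1$ in absolute value. Therefore

$$E[e^{ta_j(1-2W_j)}\,|\,\xi]=E[\cosh(ta_j(1-2W_j))\,|\,\xi]\le\cosh(t\xi_j).$$

By Markov's inequality and the independence of the $\xi_j$,

$$P\{T>0\}\le Ee^{tT}\le E\prod_{j=0}^m e^{-2t^2\xi_j}\cosh(t\xi_j)=\left(\int_0^\infty e^{-(1+2t^2)x}\cosh(tx)\,dx\right)^{m+1}.$$

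The integral converges because $1+2t^2>t$, and it equals

$$\frac{1+2t^2}{(1+2t^2)^2-t^2}=\frac{1+2t^2}{1+3t^2+4t^4}\le\frac{1+2t^2}{1+3t^2+2t^4}=\frac1{1+t^2}.\qquad\square$$

REMARK. The hypothesis $f\not\equiv1/2$ enters only through the use of (6) in the last proof. The hypothesis on $\nu$ enters only in Lemma 2.

REMARK. The same proof gives (1) for the dyadic priors of Diaconis and Freedman [8] with uniform heights. There $m+1$ is a power of $2$ and the cells have equal lengths. Hence $\int s_{1/2}\cdot(1/2-g)$ is an average of $m+1$ independent centered variables in $[-1,1]$, and Hoeffding's inequality gives (8) with $e^{-(m+1)\varepsilon^2/8}$ on the right. The rest of the argument changes only in its constants.
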